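\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{exam}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{plain}
\newtheorem*{thma}{Theorem A}
\newcommand{\subsec}[1]{\par\medskip\refstepcounter{equation}\noindent\textbf{\theequation. #1.}\ }

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathcal{E}}

\title[Sphere fibrations via Thom classes]{Sphere fibrations over highly connected manifolds via Thom classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an $(n-1)$-connected $2n$-dimensional Poincar\'e duality complex with $n$ even and middle Betti number $k\geq 2$. Basu and Ghosh proved that $\#^{k-1}(S^n\times S^{2n-1})$ fibres over $M$ with fibre $S^{n-1}$, once $2$ and the torsion primes of $\pi_{2n-1}(S^n)$ are inverted. We give a short proof of this theorem which uses neither loop space homology nor structure theory for graded Lie algebras. The fibre is identified by observing that multiplication by a candidate Thom class is given, up to scaling of rows, by the intersection matrix of $M$.
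\end{abstract}

\maketitle

\section{Introduction}

The $(n-1)$-connected $2n$-manifolds have been a testing ground for classification problems since the work of Wall \cite{Wal62}. Up to homotopy, such a manifold is a wedge of $k$ copies of $S^n$ with one $2n$-cell attached. The intersection form determines the attaching map only up to torsion. Much of this information disappears after looping: for $k\geq 2$, the homotopy type of the loop space depends only on $n$ and $k$ \cite{BeTh14,BaBa18}.

For $n=2$ there is a geometric explanation. A simply connected $4$-manifold with second Betti number $k\geq 2$ is the base of a circle bundle with total space $\#^{k-1}(S^2\times S^3)$ \cite{DuLi05,BaBa15}. Basu and Ghosh extended this picture to every even $n$ by working in a localized category. Their main theorem \cite[Theorem A]{BaGh24} is the following (see Theorem \ref{main}).

\begin{thma}
Let $n\geq 2$ be even, and let $M_k$ be an $(n-1)$-connected $2n$-dimensional Poincar\'e duality complex with $H_n(M_k;\Z)\cong\Z^k$, $k\geq 2$. Localize away from $2$ and from the primes $p$ for which $\pi_{2n-1}(S^n)$ has $p$-torsion. Then there is a homotopy fibration
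\[ S^{n-1}\longrightarrow \#^{k-1}(S^n\times S^{2n-1})\longrightarrow M_k. \]
\end{thma}

Several related questions have since been studied. Principal $SU(2)$-bundles in the case $n=4$ are treated in \cite{BGS25}, and pullbacks of a given sphere fibration over connected sums in \cite{ChTh26}. Local fibrations over more general Poincar\'e duality complexes are constructed in \cite{BCHST26} in order to study inertness.

The proof in \cite{BaGh24} has two parts. A map $f$ from $E_k=\#^{k-1}(S^n\times S^{2n-1})$ to $M_k$ is written down using Whitehead products, and its homotopy fibre is shown to be a sphere. Most of the work lies in the second part. It starts from presentations of the Pontrjagin rings of $\Omega E_k$ and $\Omega M_k$, and identifies one graded Lie algebra with a subalgebra of another by means of the Poincar\'e--Birkhoff--Witt theorem, a comparison of Poincar\'e series, and an induction on brackets. This is then fed into the Leray--Hirsch theorem and the spectral sequence of a principal fibration with fibre $\Omega M_k$.

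In this paper we replace all of that by a cup product computation. The fibre of $f$ is a homology sphere as soon as $H^*(M_k,E_k)$ is a free $H^*(M_k)$-module on one class $U$. The relative cohomology lies in degrees $n$, $2n$ and $3n$. In degree $2n$, the matrix of multiplication by $U$ can be read off from the Whitehead products that define $f$. It is the intersection matrix of $M_k$ with its rows multiplied by units. Degree $3n$ then follows from the existence of one non-zero product in $E_k$.

The map $f$ is that of Basu and Ghosh with denominators cleared. The use of the Jacobi identity to construct it, and of an isotropic vector to deal with the prime $3$, are also their ideas. The converse of the Thom isomorphism theorem is due to Spivak \cite[\S 4]{Spi67}; see also \cite[Ch.~I, \S 4]{Bro72}. We include proofs of all these steps, and use no result of \cite{BaGh24}. For spherical fibrations over a sphere, related recognition arguments using cup products and Hopf invariants appear in \cite{KiSh01,ZhPa25}. What is new here is Proposition \ref{crit}, which reduces the identification of the fibre to a determinant, together with the evaluation of that determinant. We do not treat the variants \cite[Theorems B and C]{BaGh24}, which concern special values of $n$ or large $k$.

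\subsec{Organization}
In \S\ref{cup}, we recall how cup products record attaching maps. In \S\ref{fib}, we construct the map $f$ and prove Theorem A. The Thom class argument which identifies the fibre is given at the end of that section.

\begin{notation}
We keep the following conventions.
\begin{itemize}
\item The integer $n\geq 2$ is even, $k\geq 2$, and $M_k$ is as in Theorem A.
\item $t$ is the order of the torsion subgroup of $\pi_{2n-1}(S^n)$. The primes inverted in Theorem A are thus the prime divisors of $2t$.
\item $X=(S^n)^{\vee k}$. The inclusions of the summands are $\alpha_1,\dots,\alpha_k\in\pi_n(X)=H_n(X)$, and $x_1,\dots,x_k\in H^n(X)$ is the dual basis. We use the same names in any complex obtained from $X$ by attaching $2n$-cells.
\item $E_k$ is the manifold $\#^{k-1}(S^n\times S^{2n-1})$.
\item $H(\phi)$ is the Hopf invariant of $\phi\in\pi_{2n-1}(S^n)$.
\item Spaces are not localized, and coefficients are integral, unless we say otherwise.
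\end{itemize}
\end{notation}

\section{Cup products and attaching maps}\label{cup}

This section collects classical facts about the cell structures of $M_k$ and $E_k$.

\subsec{The form associated to an attaching map}
For $\gamma\in\pi_{2n-1}(X)$ and $x,y\in H^n(X)$, let $h_\gamma(x,y)$ be the value of the cup product $xy$ on the top cell of $X\cup_\gamma e^{2n}$. This is a symmetric bilinear form. It is additive in $\gamma$, because pinching the top cell gives a map $X\cup_{\gamma+\gamma'}e\to X\cup_\gamma e\cup_{\gamma'}e'$ which takes $[e]$ to $[e]+[e']$. For $a,b\in\pi_n(X)$ and $\phi\in\pi_{2n-1}(S^n)$, we have
\begin{equation}\label{hform}
h_{[a,b]}(x,y)=x(a)y(b)+x(b)y(a),\qquad h_{a\circ\phi}(x,y)=H(\phi)\,x(a)y(a).
\end{equation}
These follow by naturality from the cohomology rings of $S^n\times S^n$ and $S^n\cup_\phi e^{2n}$. The first formula fixes our convention for orienting top cells.

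\begin{lemma}\label{tors}
If $h_\gamma=0$, then $t\gamma=0$.
\end{lemma}

\begin{proof}
By Hilton's theorem \cite{Hil55}, we may write
\[ \gamma=\sum_i\alpha_i\circ\phi_i+\sum_{i<j}c_{ij}[\alpha_i,\alpha_j],\qquad \phi_i\in\pi_{2n-1}(S^n),\ c_{ij}\in\Z. \]
By \eqref{hform}, $c_{ij}=h_\gamma(x_i,x_j)=0$ and $H(\phi_i)=h_\gamma(x_i,x_i)=0$. The group $\pi_{2n-1}(S^n)$ is finitely generated of rank one \cite{Ser51}, and $H$ takes the value $2$ on the Whitehead square of the identity. Hence the kernel of $H$ is the torsion subgroup, and $t\phi_i=0$ for every $i$.
\end{proof}

\subsec{Highly connected Poincar\'e duality complexes}
A minimal cell structure \cite[\S 4.C]{Hat02} allows us to take $M_k=X\cup_L e^{2n}$ with $L\in\pi_{2n-1}(X)$. Every automorphism of $H^n(X)$ is induced by a self-equivalence of $X$, so we may arrange that $x_1,\dots,x_k$ is any prescribed basis of $H^n(M_k)$. Put
\[ g_{ij}=h_L(x_i,x_j)=\langle x_ix_j,[M_k]\rangle . \]
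The intersection matrix $(g_{ij})$ is symmetric, and its determinant is $\pm1$ by Poincar\'e duality. By \eqref{hform}, the classes $2L$ and $\sum_{i,j}g_{ij}[\alpha_i,\alpha_j]$ have the same associated form. Lemma \ref{tors} therefore gives
\begin{equation}\label{normal}
2tL=t\sum_{i,j=1}^k g_{ij}[\alpha_i,\alpha_j]\quad\text{in }\pi_{2n-1}(X).
\end{equation}

\subsec{Connected sums of sphere products}
Up to homotopy, $E_k$ is obtained from $(S^n\vee S^{2n-1})^{\vee k-1}$ by attaching a $(3n-1)$-cell along $\sum_{i<k}[\mu_i,\delta_i]$. Here $\mu_i$ and $\delta_i$ are the inclusions of the $i$-th copies of $S^n$ and $S^{2n-1}$. The cohomology of $E_k$ is free, with ranks $1,k-1,k-1,1$ in the four distinct degrees $0,n,2n-1,3n-1$. The product of the classes dual to $\mu_1$ and $\delta_1$ generates $H^{3n-1}(E_k)$.

\section{Sphere fibrations after localization}\label{fib}

We first construct a fibration with a prescribed Euler class, subject to a condition at the prime $3$. We then show that the condition can always be met.

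Since $n$ is even, $[a,b]=[b,a]$ whenever $a\in\pi_n(X)$. The Jacobi identity for Whitehead products \cite[Ch.~X, \S 7]{Whi78} then reads
\begin{equation}\label{jac}
[[a,b],c]+[a,[b,c]]+[b,[a,c]]=0\qquad (a,b,c\in\pi_n(X)).
\end{equation}

\begin{theorem}\label{euler}
Let $u\in H^n(M_k)$ be primitive. Suppose that $n=2$, or that $3$ divides $t\langle u^2,[M_k]\rangle$. Then there is a map $f\colon E_k\to M_k$ which, after inverting $2t$, has homotopy fibre $S^{n-1}$ and Euler class $u$.
\end{theorem}

\begin{proof}
Choose the basis so that $x_k=u$, and write $a=\alpha_k$. For $i<k$, define
\begin{equation}\label{beta}
\beta_i=2t\sum_{j<k}g_{ij}[\alpha_j,a]+t\,g_{ik}[a,a]\ \in\pi_{2n-1}(X).
\end{equation}
The identity \eqref{jac} gives
\begin{gather*}
[[\alpha_i,\alpha_j],a]=-[\alpha_i,[\alpha_j,a]]-[\alpha_j,[\alpha_i,a]],\\
2[[\alpha_i,a],a]=-[\alpha_i,[a,a]],\qquad 3[[a,a],a]=0.
\end{gather*}
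Taking the Whitehead product of \eqref{normal} with $a$, we obtain
\begin{align*}
2t[L,a]&=t\sum_{i,j<k}g_{ij}[[\alpha_i,\alpha_j],a]+2t\sum_{i<k}g_{ik}[[\alpha_i,a],a]+t\,g_{kk}[[a,a],a]\\
&=-\sum_{i<k}[\alpha_i,\beta_i]+t\,g_{kk}[[a,a],a].
\end{align*}
The last term vanishes. This is clear if $3\mid t\,g_{kk}$. If $n=2$, the class $[[a,a],a]$ is killed by $3$ and comes from $\pi_4(S^2)\cong\Z/2$, so it is zero. As $L$ is null-homotopic in $M_k$, it follows that $\sum_{i<k}[\alpha_i,\beta_i]=0$ in $\pi_{3n-2}(M_k)$. Hence the assignment $\mu_i\mapsto\alpha_i$, $\delta_i\mapsto\beta_i$ extends over the top cell to a map $f\colon E_k\to M_k$.

By \eqref{hform} and \eqref{beta}, we have for all $1\leq j\leq k$
\[ h_{\beta_i}(x_j,x_k)=2t\,g_{ij}\quad(i<k),\qquad h_L(x_j,x_k)=g_{kj}. \]
These numbers form the intersection matrix with its first $k-1$ rows multiplied by $2t$. Its determinant is $\pm(2t)^{k-1}$, and Proposition \ref{crit} below completes the proof.
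\end{proof}

\begin{exam}
For $M_2=S^n\times S^n$ with its standard basis, $\beta_1=t[\alpha_2,\alpha_2]$. We may take $f$ to be the product of the identity of $S^n$ with $t$ times the Whitehead square $S^{2n-1}\to S^n$. The second factor gives the familiar local fibration $S^{n-1}\to S^{2n-1}\to S^n$.
\end{exam}

If $n=2$ or $3\mid t$, Theorem \ref{euler} applies to every primitive class. The next lemma covers the remaining case.

\begin{lemma}\label{three}
If $n>2$ and $3\nmid t$, there is a primitive $u\in H^n(M_k)$ such that $3$ divides $\langle u^2,[M_k]\rangle$.
\end{lemma}

\begin{proof}
Write $q(v)=\langle v^2,[M_k]\rangle$. It suffices to find $v\not\equiv0\pmod 3$ with $3\mid q(v)$, for $v$ is then a multiple of a primitive class by an integer prime to $3$.

Suppose that $k\geq3$, and diagonalize $q$ over $\F_3$. Among any three diagonal entries, either one is zero, or two are opposite, or all three are equal. In each case, the sum of the corresponding basis vectors is a non-trivial zero of $q$.

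Suppose that $k=2$. The values of $t$ for $n=4$ and $n=8$ are $12$ and $120$ \cite{Tod62}, so $n\notin\{2,4,8\}$. By Adams' theorem \cite{Ada60}, every element of $\pi_{2n-1}(S^n)$ has even Hopf invariant. Now $g_{ii}$ is the Hopf invariant of the projection of $L$ to the $i$-th sphere, so $g_{11}$ and $g_{22}$ are even. Thus $g_{12}^2-g_{11}g_{22}=\pm1$ is a square modulo $4$, and must equal $1$. If $3\mid g_{11}$, take $v=x_1$. Otherwise take $v=(1-g_{12})x_1+g_{11}x_2$, for which $q(v)=g_{11}(1-g_{12}^2+g_{11}g_{22})=0$.
\end{proof}

Theorem \ref{euler} and Lemma \ref{three} together give Theorem A.

\begin{theorem}\label{main}
For every even $n\geq2$, every $k\geq2$ and every $M_k$, there is a homotopy fibration $S^{n-1}\to E_k\to M_k$ after inverting $2t$. \qed
\end{theorem}

\begin{rmk}
The proof of Theorem \ref{euler} uses only the property \eqref{normal} of $t$. For a particular $M_k$, that theorem therefore holds with $t$ replaced by any positive integer which annihilates $2L-\sum_{i,j}g_{ij}[\alpha_i,\alpha_j]$.
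\end{rmk}

\subsec{A Thom class argument}
It remains to identify the fibre. Nothing below depends on the earlier part of this section. We begin with Spivak's converse of the Thom isomorphism theorem.

\begin{lemma}\label{spivak}
Let $(B,Y)$ be a pair of simply connected CW complexes, and let $F$ be the homotopy fibre of $Y\to B$. Take coefficients in a field $K$. Suppose that there is a class $U\in H^n(B,Y)$ such that
\[ H^j(B)\longrightarrow H^{j+n}(B,Y),\qquad x\longmapsto xU, \]
is an isomorphism for every $j\in\Z$. Then $\widetilde H^*(F)$ is one-dimensional and concentrated in degree $n-1$.
\end{lemma}

\begin{proof}
Put $V^q=H^q(CF,F)\cong\widetilde H^{q-1}(F)$, where $CF$ is the cone on $F$. The relative Serre spectral sequence
\[ \EE_2^{p,q}=H^p(B;V^q)\ \Longrightarrow\ H^{p+q}(B,Y) \]
is a spectral sequence of $H^*(B)$-modules. The lowest non-zero group $V^q=\EE_2^{0,q}$ survives, and is the lowest non-zero group of the abutment. So $V^q=0$ for $q<n$, and $V^n\cong K$ is generated by the restriction of $U$. The edge homomorphism of the bottom row,
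\[ H^p(B)\cong\EE_2^{p,n}\twoheadrightarrow\EE_\infty^{p,n}\hookrightarrow H^{p+n}(B,Y), \]
is then multiplication by $U$, up to sign. Since it is injective, no non-zero differential lands in the bottom row. Since it is surjective, $\EE_\infty^{p,q}=0$ for all $q>n$.

Suppose that $V^q\neq0$ for some $q>n$, and take the least such $q$. A differential leaving $\EE_r^{0,q}$ lands in a zero row or in the bottom row, so it vanishes. No differential enters the column $p=0$. Thus $\EE_\infty^{0,q}=V^q\neq0$, a contradiction.
\end{proof}

We also use three standard facts about localization \cite[Ch.~II]{HMR75}. The homotopy fibre of a map of simply connected spaces is nilpotent if it is connected. Localization preserves fibre sequences of connected nilpotent spaces. A map of nilpotent spaces which is an isomorphism on $H_*(-;\Z[1/D])$ becomes an equivalence after inverting $D$.

\begin{prop}\label{crit}
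Let $\beta_1,\dots,\beta_{k-1}\in\pi_{2n-1}(X)$, and let $f\colon E_k\to M_k$ be a map which takes $\mu_i$ to $\alpha_i$ and $\delta_i$ to the image of $\beta_i$, for all $i<k$. Put $\beta_k=L$, and suppose that
\[ D=\det\big(h_{\beta_i}(x_j,x_k)\big)_{1\leq i,j\leq k} \]
is non-zero. Then, after inverting $D$, the map $f$ has homotopy fibre $S^{n-1}$ and Euler class $x_k$.
\end{prop}

\begin{proof}
Replace $M_k$ by the mapping cylinder of $f$, and write $(M,E)$ for the resulting pair. Take coefficients in $K=\Q$, or in $K=\F_p$ with $p\nmid D$.

In degree $n$, the map $f^*$ is onto with kernel spanned by $x_k$. In higher degrees it is zero, since its source or its target vanishes. By the long exact sequence, $H^*(M,E)$ is concentrated in degrees $n$, $2n$, $3n$, with dimensions $1$, $k$, $1$. Moreover, $H^n(M,E)$ is spanned by a class $U$ which restricts to $x_k$, and the coboundary $\partial\colon H^{3n-1}(E)\to H^{3n}(M,E)$ is an isomorphism. To apply Lemma \ref{spivak}, we must check that multiplication by $U$ is bijective on $H^n(M)$ and on $H^{2n}(M)$.

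Let $A\subset E$ be the wedge of the spheres $\delta_1,\dots,\delta_{k-1}$. The mapping cone of $f|_A$ is
\[ C=X\cup_{\beta_1}e^{2n}_1\cup\dots\cup_{\beta_k}e^{2n}_k. \]
The cells of $E$ outside $A$ have dimensions $n$ and $3n-1$, so $H^{2n-1}(E,A)$ and $H^{2n}(E,A)$ vanish. Hence restriction is an isomorphism
\[ H^{2n}(M,E)\xrightarrow{\ \cong\ }H^{2n}(M,A)\cong H^{2n}(C). \]
The class $U$ restricts to $x_k\in H^n(M,A)\cong H^n(C)$, so this isomorphism takes $x_jU$ to $x_jx_k$. By definition, the value of $x_jx_k$ on the cell $e_i^{2n}$ is $h_{\beta_i}(x_j,x_k)$. Therefore multiplication by $U$ from $H^n(M)$ to $H^{2n}(M,E)$ has determinant $D$ in these bases, and is an isomorphism.

Next, let $y\in H^{2n-1}(E)$ be dual to $\delta_1$. As $f^*x_1$ is dual to $\mu_1$, we have
\[ x_1\cdot\partial y=\pm\,\partial(f^*x_1\cdot y)\neq0 . \]
By the previous paragraph, $\partial y=xU$ for some $x\in H^n(M)$. Thus $(x_1x)U\neq0$. So multiplication by $U$ is a non-zero map between the one-dimensional spaces $H^{2n}(M)$ and $H^{3n}(M,E)$, and is an isomorphism. Lemma \ref{spivak} now shows that the homotopy fibre $F$ of $f$ has the $K$-homology of $S^{n-1}$.

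Finally, $E_k$ and $M_k$ are $(n-1)$-connected and $\pi_n(f)$ has cokernel $\Z$. Hence $F$ is $(n-2)$-connected with $\pi_{n-1}(F)\cong\Z$. By the Hurewicz theorem, a generator $s\colon S^{n-1}\to F$ is an isomorphism on $H_{n-1}$, and so on all homology with coefficients in each of the fields $K$. The reduced homology of the cofibre of $s$ with coefficients in $\Z[1/D]$ is therefore both torsion and uniquely divisible, so it is zero. The three facts recalled above show that, after inverting $D$, the map $s$ is an equivalence and $S^{n-1}\to E_k\to M_k$ is a homotopy fibration. With a suitable orientation, its Thom class is the generator of $H^n(M,E;\Z[1/D])$ which restricts to $x_k$, so its Euler class is $x_k$.
\end{proof}

\end{document}
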